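\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Short proofs of the scaling limits of weakly asymmetric bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labb\'e classified the scaling limits of the corner growth dynamics on bridges of length $2N$ with an asymmetry of order $N^{-\alpha}$: invariant measure, equilibrium fluctuations, hydrodynamic limit and KPZ fluctuations. We reprove the whole classification, for the same values of $\alpha$ and in the same topologies. All the dynamical results are derived from G\"artner's transform. A martingale estimate on its logarithm gives the hyperbolic limit, and an energy identity for its square identifies the noise in the KPZ limit. No block estimate, coupling, Boltzmann--Gibbs principle or iterated kernel estimate is needed.
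\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The main result of Labb\'e's article \cite{Lab18}, part of which first appeared in \cite{Lab17}, is a classification of the scaling limits of the weakly asymmetric exclusion process on a closed segment. It consists of four theorems. We give short proofs of all four.

Let us describe the model. Put $n=2N$. A bridge is a path $S:\{0,\ldots,n\}\to\Z$ with $S(0)=S(n)=0$ and steps $X_k=S(k)-S(k-1)\in\{-1,1\}$. We interpolate it affinely between integers. Given $\sigma,\alpha>0$, set
\[
\gamma=\frac{2\sigma}{n^{\alpha}}\;,\qquad c=\frac1{2\cosh\gamma}\;,\qquad \lambda=1-2c\;,\qquad p_N=ce^{\gamma}\;.
\]
Thus $p_N/(1-p_N)=\exp(4\sigma n^{-\alpha})$, $\lambda\le\gamma^2/2$ and $\lambda\sim\gamma^2/2$. Each interior local minimum jumps by $+2$ at rate $p_N$, and each interior local maximum jumps by $-2$ at rate $1-p_N$. We write $S(t,k)$ for this process and $\cL$ for its generator. It is reversible for the probability measure
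\[
\mu_N(S)\propto\exp\Big(\gamma\sum_k S(k)\Big)\;.
\]
Microscopic times are denoted by $s,t$ and macroscopic times by $\tau$.

\subsection{The invariant measure}

Let $\ell=n^{\alpha\wedge1}$ and $a=\lim\gamma\ell$, so that $a=2\sigma$ if $\alpha\le1$ and $a=0$ if $\alpha>1$. Let $I=[-\frac12,\frac12]$ if $\alpha\ge1$ and $I=\R$ if $\alpha<1$, and call $x_-<x_+$ the ends of $I$. Set
\[
\rho_k=\tanh\big(\gamma(N-k+\tfrac12)\big)\;,\quad \Sigma^N(k)=\sum_{i\le k}\rho_i\;,\quad \bar S=S-\Sigma^N\;,\quad u^N(x)=\frac{\bar S(N+\ell x)}{\sqrt\ell}\;,
\]
with $\bar S$ interpolated affinely and equal to $0$ outside $[0,n]$. For $\alpha\ge1$, the space variable of \cite{Lab18} is our $x+\frac12$. Centring it allows us to treat the three regimes together. Finally, let $v(x)=\cosh^{-2}(ax)$ and $q(x,y)=\int_x^yv$.

\begin{theorem}\label{Th:Static}
Under $\mu_N$, the process $u^N$ converges in law in $\cC(I)$ to the centred Gaussian process $B$ with covariance
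\[
\E[B(x)B(y)]=\frac{q(x_-,x)\,q(y,x_+)}{q(x_-,x_+)}\;,\qquad x\le y\;.
\]
\end{theorem}

The proof in \cite{Lab18} goes through multidimensional local limit theorems. We use instead Bartlett's classical formula for a conditional characteristic function \cite{Bar,Hol}, which requires only dominated convergence in one variable.

\subsection{Fluctuations at equilibrium}

Let $u^N(\tau,\cdot)$ be the field $u^N$ evaluated on $S(\ell^2\tau,\cdot)$, and let $\dot W$ be a space-time white noise.

\begin{theorem}\label{Th:Dynamic}
Start the dynamics from $\mu_N$. Then $u^N$ converges in law in $\bbD([0,\infty),\cC(I))$ to the solution of
\begin{equation}\label{Eq:OU}
\partial_\tau u=\tfrac12\partial_x^2u+a\tanh(ax)\,\partial_xu+\sqrt{v(x)}\,\dot W\;,
\end{equation}
started from a copy of $B$ independent of $\dot W$, with zero Dirichlet conditions if $\alpha\ge1$.
\end{theorem}

Labb\'e linearises the drift by means of a Boltzmann--Gibbs principle. Dittrich and G\"artner \cite{DG} showed that the transform $Z=e^{-\gamma S}$ of \cite{Gar} can do this job; see \cite{GLM} for a system with reservoirs. We follow their idea. At equilibrium, all the estimates it requires come with the proof of Theorem \ref{Th:Static}.

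\subsection{Hydrodynamic limit}

For $x\in[0,1]$, let $m^N(\tau,x)=n^{-1}S(n^{(1+\alpha)\wedge2}\tau,nx)$.

\begin{theorem}\label{Th:Hydro}
Assume that $m^N(0,\cdot)$ is deterministic and converges uniformly to $m_0$. Then $m^N$ converges in probability in $\bbD([0,\infty),\cC([0,1]))$ to the solution $m$ of
\[
\partial_\tau m=\begin{cases}\frac12\partial_x^2m&\text{if }\alpha>1\;,\\[2pt]
\frac12\partial_x^2m+\sigma\big(1-(\partial_xm)^2\big)&\text{if }\alpha=1\;,\\[2pt]
\sigma\big(1-(\partial_xm)^2\big)&\text{if }\alpha<1\;,\end{cases}
\]
with $m(\tau,0)=m(\tau,1)=0$ and $m(0,\cdot)=m_0$.
\end{theorem}

The notions of solution are those of \cite{Lab18}. For $\alpha=1$ the equation is solved by the Hopf--Cole transform. For $\alpha<1$, the density $\eta=(1+\partial_xm)/2$ is required to be the entropy solution of the Burgers equation with zero flux. This means that:
\begin{enumerate}
\item[(E1)] for every $b\in[0,1]$, in the sense of distributions on $(0,\infty)\times(0,1)$,
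\[
\partial_\tau|\eta-b|-2\sigma\,\partial_x\big[\sgn(\eta-b)\big(\eta(1-\eta)-b(1-b)\big)\big]\le0\;;
\]
\item[(E2)] $\eta(\tau,\cdot)\to(1+m_0')/2$ in $L^1(0,1)$ as $\tau\downarrow0$;
\item[(E3)] for almost every $\tau$, the traces of $\eta(1-\eta)$ at $0$ and $1$ vanish.
\end{enumerate}
These conditions determine $\eta$ uniquely \cite{BFK}.

For $\alpha\ge1$ we use G\"artner's argument \cite{Gar}. The difficult case is $\alpha<1$. There, \cite{Lab17,Lab18} adapt the method of Rezakhanlou \cite{Rez}: one-block and two-blocks estimates, a coupling with a stationary system, microscopic entropy inequalities, and an approximation of the initial condition. We replace all of this by Proposition \ref{Prop:Log}, which compares $\log Z$ with the logarithm of the linear evolution of its initial condition. The Hopf--Lax formula then follows from Laplace's method. The comparison rests on the fact that $S$ is Lipschitz, so that no single site carries a sizeable part of a heat kernel average of $Z$. Controlling the logarithm of a positive martingale by such an overlap is an idea from the theory of directed polymers \cite{CH,CSY}.

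\subsection{KPZ fluctuations}

Let $\alpha\le1/3$. Set $T=1/(2\sigma)$ if $\alpha=1/3$ and $T=\infty$ otherwise, and define
\[
h^N(\tau,x)=\gamma S(n^{4\alpha}\tau,N+n^{2\alpha}x)-\lambda n^{4\alpha}\tau\;.
\]
The Hopf--Cole solution of the KPZ equation $\partial_\tau h=\frac12\partial_x^2h-\sigma(\partial_xh)^2+\dot W$ on $\R$, started from $0$, is $h=-\frac1{2\sigma}\log\xi$, where
\begin{equation}\label{Eq:SHE}
\partial_\tau\xi=\tfrac12\partial_x^2\xi-2\sigma\xi\dot W\;,\qquad\xi(0,\cdot)=1\;.
\end{equation}
Almost surely, $\xi$ is continuous and everywhere positive \cite{Mue}.

\begin{theorem}\label{Th:KPZ}
Let $\alpha\in(0,1/3]$ and $S(0,k)=k\bmod2$. Then $h^N$ converges in law to $-\log\xi=2\sigma h$ in $\bbD([0,T),\cC(\R))$, for the topology of uniform convergence on compact sets.
\end{theorem}

The factor $2\sigma$ is omitted from the statement in \cite{Lab18}. What is proved there, as here, is that $e^{-h^N}$ converges to $\xi$.

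As in \cite{Lab17,Lab18}, we follow the scheme of Bertini and Giacomin \cite{BG}: moments, tightness, martingale problem. Its hard step is the convergence of the bracket. In \cite{BG,Lab18} this is obtained by iterating an integral inequality for conditional expectations of products of gradients, using a cancellation in the heat kernel. Other proofs use a replacement lemma \cite{DT} or Markov duality \cite[Appendix A]{CGST}. We obtain it from Dynkin's formula for $Z^2$; see Lemma \ref{Lem:Key}. This is the discrete form of the classical energy identity for the stochastic heat equation, and a related computation is used in \cite{GLM} to bound a remainder. We have not found in the literature this way of identifying the bracket, nor Proposition \ref{Prop:Log}.

\medskip

Sections \ref{Sec:Static} to \ref{Sec:KPZ} prove the four theorems in order. The Appendix contains the standard tools. No result of \cite{Lab17,Lab18} is used. Throughout, $N$ is large and $\|\cdot\|_p$ is the $L^p$ norm with $2\le p<\infty$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\sigma,\alpha,p$, the time horizon, the spatial window and the test function, but not on $N$.

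\section{The invariant measure}\label{Sec:Static}

Let $\nu_N$ be the law under which the steps $X_k$ are independent with means $\rho_k$. Since
\[
\sum_kS(k)=\sum_k(N-k+\tfrac12)X_k+(N+\tfrac12)S(n)\;,
\]
we have $\mu_N=\nu_N(\,\cdot\mid S(n)=0)$. Write $\bar X_k=X_k-\rho_k$, $v_k=1-\rho_k^2$ and $x_k=(k-N)/\ell$. By antisymmetry $\sum_k\rho_k=0$, so that $S(n)=\sum_k\bar X_k$. For every bounded, piecewise continuous $f$,
\begin{equation}\label{Eq:Riemann}
\frac1\ell\sum_kv_kf(x_k)\longrightarrow\int_Ifv\;.
\end{equation}
Indeed, these are Riemann sums, whose tails are exponentially small when $\alpha<1$. We call $\{1,\ldots,N\}$ and $\{N+1,\ldots,n\}$ the two halves.

\medskip\noindent\textbf{Step 1: a bound on characteristic functions.}
Let $J$ be one half or the union of both, let $f$ be a step function with finitely many steps, and set
\[
\Phi_J(f)=\nu_N\Big[\exp\Big(\frac i{\sqrt\ell}\sum_{k\in J}f(x_k)\bar X_k\Big)\Big]\;.
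\]
We have $|\nu_N[e^{iyX_k}]|^2=1-v_k\sin^2y$. Moreover $\sin^2(y+y')\ge 2y^2/\pi^2-y'^2$ for $|y|\le\pi/2$. Together with \eqref{Eq:Riemann}, this gives $\delta>0$ such that, for $|\theta|\le\pi\sqrt\ell/2$,
\begin{equation}\label{Eq:Domination}
|\Phi_J(f+\theta)|^2\le\exp\Big(-\Big(\frac{2\theta^2}{\pi^2}-\|f\|_\infty^2\Big)\frac1\ell\sum_{k\in J}v_k\Big)\lesssim e^{-\delta\theta^2}\;.
\end{equation}

\medskip\noindent\textbf{Step 2: convergence of the marginals.}
Take $J=\{1,\ldots,n\}$. As $S(n)$ is even, Fourier inversion gives
\[
\pi\sqrt\ell\;\nu_N\Big[e^{\frac i{\sqrt\ell}\sum_kf(x_k)\bar X_k}\,\one_{\{S(n)=0\}}\Big]=\int_{|\theta|\le\pi\sqrt\ell/2}\Phi_J(f+\theta)\,d\theta\;.
\]
By Lindeberg's theorem and \eqref{Eq:Riemann}, the integrand tends to $\exp(-\frac12\int_I(f+\theta)^2v)$. By \eqref{Eq:Domination}, the integral converges too. The case $f=0$ shows that
\begin{equation}\label{Eq:Return}
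\nu_N(S(n)=0)\gtrsim\ell^{-1/2}\;.
\end{equation}
Dividing by the case $f=0$ and computing the Gaussian integrals, we obtain
\[
\mu_N\Big[e^{\frac i{\sqrt\ell}\sum_kf(x_k)\bar X_k}\Big]\longrightarrow\exp\Big(-\frac12\int_If^2v+\frac{(\int_Ifv)^2}{2\int_Iv}\Big)\;.
\]
For $f=\sum_j\theta_j\one_{(-\infty,y_j]}$, the exponent on the left is $i\sum_j\theta_ju^N(y_j)+O(\ell^{-1/2})$, and the right side is $\E\exp(i\sum_j\theta_jB(y_j))$. So the finite-dimensional marginals converge.

\medskip\noindent\textbf{Step 3: tightness.}

\begin{lemma}\label{Lem:Static}
If $F\ge0$ depends only on the steps in one half, then $\mu_N[F]\lesssim\nu_N[F]$. Moreover, uniformly over the sites $j,k$, we have under $\mu_N$
\begin{equation}\label{Eq:StaticMoments}
\|\bar S(k)-\bar S(j)\|_p\lesssim|k-j|^{1/2}\;,\qquad\mu_N\big[e^{|u^N(x_k)|}\big]\lesssim1\;.
\end{equation}
\end{lemma}

\begin{proof}
By Fourier inversion and \eqref{Eq:Domination} with $f=0$, every atom of the sum of the steps in the other half has $\nu_N$-mass $O(\ell^{-1/2})$. Independence and \eqref{Eq:Return} give the first claim.

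Let $j<k$ and $d=(k-j)\wedge\ell$, so that $\sum_{j<i\le k}v_i\lesssim d$. For $|y|\le2$ we have $\nu_N[e^{y\bar X_i}]\le e^{Cy^2v_i}$. Hence, if $J$ is the intersection of $(j,k]$ with either half,
\[
\nu_N\Big[\exp\Big(\frac2{\sqrt d}\Big|\sum_{i\in J}\bar X_i\Big|\Big)\Big]\lesssim1\;.
\]
The first claim and the Cauchy--Schwarz inequality yield $\mu_N[\exp(|\bar S(k)-\bar S(j)|/\sqrt d)]\lesssim1$. This implies both bounds, the second by taking $j=0$.
\end{proof}

By \eqref{Eq:StaticMoments} and Kolmogorov's criterion, $u^N$ is tight in $\cC(I)$. Theorem \ref{Th:Static} is proved.

\section{Equilibrium fluctuations}\label{Sec:Dynamic}

\subsection{The discrete Hopf--Cole transform}

The identities of this subsection hold for any initial condition. Let $\Delta f(k)=f(k+1)-2f(k)+f(k-1)$, and let $\chi_k=(1-X_kX_{k+1})/2$ be the indicator of a corner at $k$. Set
\[
Z=e^{-\gamma S}\;,\qquad G=c\Delta-\lambda\;,\qquad\Gamma(k)=\cL\big(Z(k)^2\big)-2Z(k)\,\cL Z(k)\;.
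\]
The ratio $GZ(k)/Z(k)=c(e^{\gamma X_k}+e^{-\gamma X_{k+1}})-1$ equals $-\tanh\gamma$ at a local minimum, $\tanh\gamma$ at a local maximum, and $0$ elsewhere. On the other hand, $p_N(e^{-2\gamma}-1)=-\tanh\gamma$ and $(1-p_N)(e^{2\gamma}-1)=\tanh\gamma$. This proves G\"artner's identity, the first of the two relations
\begin{equation}\label{Eq:Gartner}
\cL Z(k)=GZ(k)\;,\qquad\Gamma(k)=2\gamma^2(1+O(\gamma))\,\chi_k\,Z(k)^2\;,\qquad0<k<n\;.
\end{equation}
The second holds because a corner flips at rate $\frac12+O(\gamma)$, and a flip multiplies $Z(k)$ by $e^{\pm2\gamma}$. The Dynkin martingale of $Z(k)$ has bracket $\int\Gamma(s,k)\,ds$. Martingales attached to different sites are orthogonal, since flips are never simultaneous.

We will also use the average $F_J$ of $S$ over an interval $J$ of $r$ interior sites. Let $M^J$ be its Dynkin martingale. Since $\cL S(k)=\frac12\Delta S(k)+\chi_k\tanh\gamma$ and the Laplacians telescope,
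\begin{equation}\label{Eq:Block}
|\cL F_J|\le\frac1r+\gamma\;,\qquad\langle M^J\rangle_t\le\frac{4t}r\;,\qquad|M^J_t-M^J_{t-}|\le\frac2r\;.
\end{equation}

\subsection{Tightness}

We now start from $\mu_N$ and, like \cite{Lab18}, use the forward-backward decomposition of Lyons and Zheng \cite{LZ}. Let $1\le t\lesssim\ell^2$. Given a site $k$, take $r=\lceil\sqrt t\,\rceil\wedge N$, which is of order $\sqrt t$, and choose $J$ within distance $r$ of $k$. Write Dynkin's formula for $F_J$ along the process and along its time reversal on $[0,t]$, and subtract. The drifts cancel, so
\[
2\big(F_J(t)-F_J(0)\big)=M^J_t-\hat M^J_t\;,
\]
where $\hat M^J_t$ has the law of $M_t^J$ by reversibility. By \eqref{Eq:Block} and \eqref{Eq:BDG}, the $L^p$ norm of this quantity is $O(\sqrt{t/r}+1)$. By \eqref{Eq:StaticMoments}, $\bar S(k)$ differs from the average of $\bar S$ over $J$ by $O(\sqrt r)$ in $L^p$. Therefore
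\[
\|S(t,k)-S(0,k)\|_p\lesssim t^{1/4}\;.
\]
With stationarity and \eqref{Eq:StaticMoments}, this gives condition (i) of Lemma \ref{Lem:Tight} for $\bar S/\sqrt\ell$. Condition (ii) holds because the number of flips at two given sites during a unit of time is dominated by a Poisson variable of mean $2$. So $u^N$ is tight and its limit points are continuous.

\subsection{Identification of the limit}

The function $z(k)=\cosh(\gamma(k-N))/\cosh(\gamma N)$ satisfies $Gz=0$. Set
\[
Y=Z/z\;,\qquad\kappa=\gamma\sqrt\ell\;,\qquad V=(1-Y)/\kappa\;,
\]
and note that $\kappa\to0$. We have $-\gamma^{-1}\log z(k)=\int_0^k\tanh(\gamma(N-y))\,dy$. The integrand is monotone and bounded by $1$, so this integral is within $2$ of its Riemann sum $\Sigma^N(k)$. Consequently $Y(k)=\exp\big(-\kappa[u^N(x_k)+O(\ell^{-1/2})]\big)$. The exponential moment in \eqref{Eq:StaticMoments} then shows that
\begin{equation}\label{Eq:Linearise}
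\max_k\|V(k)-u^N(x_k)\|_p\to0\;,\qquad\max_k\|Y(k)-1\|_p\to0\;.
\end{equation}

By \eqref{Eq:Gartner}, $\cL V=AV$ at interior sites, where $Af=z^{-1}G(zf)$. Explicitly,
\[
Af(k)=\tfrac12\Delta f(k)+\tfrac12\tanh\gamma\,\tanh(\gamma(k-N))\,\big(f(k+1)-f(k-1)\big)\;.
\]
Let $\varphi$ be smooth and compactly supported in the interior of $I$. We identify it with $k\mapsto\varphi(x_k)$ and write $\langle f,g\rangle_N=\ell^{-1}\sum_kf(k)g(k)$. The process
\[
\cM^N_\tau=\langle V(\ell^2\tau),\varphi\rangle_N-\langle V(0),\varphi\rangle_N-\int_0^\tau\langle V(\ell^2\tau'),\ell^2A^*\varphi\rangle_N\,d\tau'
\]
is a martingale. By Taylor's formula, $\ell^2A^*\varphi$ converges uniformly to $\frac12\varphi''-(a\tanh(a\,\cdot)\varphi)'$. By \eqref{Eq:Gartner},
\[
\frac d{d\tau}\langle\cM^N\rangle_\tau=(1+O(\gamma))\,\langle2\chi Y^2,\varphi^2\rangle_N\;,
\]
the right side being evaluated at time $\ell^2\tau$.

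By \eqref{Eq:Linearise}, we may replace $Y$ by $1$ here. Under $\nu_N$, the variables $2\chi_k$ are bounded and $1$-dependent, with means $v_k+O(\gamma)$. Discard the term $k=N$ and split the sum into the terms $k<N$ and $k>N$. Each part has $\nu_N$-variance $O(1/\ell)$ and depends on one half only. Hence Lemma \ref{Lem:Static} and \eqref{Eq:Riemann} give $\langle2\chi,\varphi^2\rangle_N\to\int\varphi^2v$ in $L^2(\mu_N)$. By stationarity, $\langle\cM^N\rangle_\tau\to\tau\int\varphi^2v$ in $L^1$.

All these variables are bounded in every $L^p$, so the martingale properties pass to any limit point $u$ of $u^N$. By Theorem \ref{Th:Static}, $u(\tau,\cdot)$ has the law of $B$ for every $\tau$. Thus $u$ solves the martingale problem (M1) of the Appendix, and Theorem \ref{Th:Dynamic} follows.

\section{Hydrodynamic limit}\label{Sec:Hydro}

\subsection{Tightness}

Fix $\epsilon>0$ and cover the interior sites by $O(1/\epsilon)$ intervals $J$ of $r=\lfloor\epsilon n\rfloor$ sites. By \eqref{Eq:Block}, each process $\tau\mapsto n^{-1}F_J(n^{(1+\alpha)\wedge2}\tau)$ has drift $O(1/\epsilon)$ and a martingale part with bracket $O(\tau/(\epsilon n))$. Since $m^N$ is $1$-Lipschitz in space, Doob's inequality gives, on bounded time intervals,
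\[
\sup_{|\tau-\tau'|\le\delta}\|m^N(\tau,\cdot)-m^N(\tau',\cdot)\|_\infty\lesssim\epsilon+\delta/\epsilon+o(1)\;,
\]
where $o(1)$ tends to $0$ in probability. So $m^N$ is tight and its limit points are continuous. It remains to identify them.

\subsection{The parabolic case}

Let $\alpha\ge1$, so that $\gamma n\to a$. The field $w^N=(1-Z)/(\gamma n)$ vanishes at $0$ and $n$, and \eqref{Eq:Gartner} gives
\[
\cL w^N=c\Delta w^N-\lambda w^N+\frac\lambda{\gamma n}\;.
\]
Speed up time by $n^2$, test against $n^{-1}\sin(j\pi k/n)$ for a fixed $j\ge1$, and sum by parts. Since $Z$ is bounded, the martingale term has bracket $O(\tau/n)$. Also $n^2\lambda\to a^2/2$ and $n\lambda/\gamma\to a/2$.

Let $m$ be a limit point of $m^N$, and put $w=(1-e^{-am})/a$, or $w=m$ if $a=0$. We have shown that the sine coefficients of $w$ satisfy the linear differential equations obtained from
\[
\partial_\tau w=\tfrac12\partial_x^2w-\tfrac{a^2}2w+\tfrac a2\;,\qquad w(\tau,0)=w(\tau,1)=0\;.
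\]
This determines $w$. For $a=0$ we recognise the heat equation, and for $a=2\sigma$ the Hopf--Cole transform of the second equation of Theorem \ref{Th:Hydro}.

\subsection{The hyperbolic case}

Let $\alpha<1$.

\subsubsection{A positive martingale}\label{Sec:Martingale}
Extend $S$ to $\Z$ by the frozen values $S(k)=k$ for $k\le0$ and $S(k)=n-k$ for $k\ge n$. This extension is suggested by a heuristic discussion in \cite{Lab18}. It is $1$-Lipschitz and has no corner outside $[0,n]$. The sites $0$ and $n$ are never local minima, and $Z=1$ there. The computation of $GZ/Z$ above therefore gives, on all of $\Z$,
\[
\cL Z=GZ-R\;,\qquad0\le R\le\tanh\gamma\;\one_{\{0,n\}}=-Gg\;,\qquad g(k):=e^{-\gamma|k|}+e^{-\gamma|n-k|}\;.
\]

Let $\zeta$ be the random walk on $\Z$ with generator $c\Delta$, started from $0$, and let $\bar P_t(j)$ be the probability that $\zeta_t=j$. Then $e^{tG}$ is the convolution with $P_t=e^{-\lambda t}\bar P_t$. For $t\ge0$ and $0\le k\le n$, Dynkin's formula shows that
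\[
M_s=M^{t,k}_s:=P_{t-s}Z(s)(k)+\int_0^sP_{t-s'}R(s')(k)\,ds'\;,\qquad0\le s\le t\;,
\]
is a martingale. It is positive, and bounded for fixed $N$ and $t$. The integral is at most $\int_0^tP_s(-Gg)(k)\,ds=g(k)-P_tg(k)$. Hence
\begin{equation}\label{Eq:Ends}
M_0=P_tZ(0)(k)\;,\qquad0\le M_t-Z(t,k)\le g(k)\;.
\end{equation}
A flip at site $j$ at time $s$ multiplies $M$ by
\begin{equation}\label{Eq:Jump}
1+(e^{\pm2\gamma}-1)\,\pi_{s-}(j)\;,\qquad\text{where}\quad\pi_s(j)=\frac{P_{t-s}(k-j)Z(s,j)}{M_s}\;,\quad\sum_j\pi_s(j)\le1\;.
\end{equation}

\subsubsection{Its logarithm}

\begin{proposition}\label{Prop:Log}
Uniformly over initial conditions, $t\ge0$ and $0\le k\le n$,
\[
\E\,\big|\gamma S(t,k)+\log P_tZ(0)(k)\big|\lesssim1+\gamma^3t\;.
\]
\end{proposition}

\begin{proof}
We first show that, deterministically,
\begin{equation}\label{Eq:Spread}
\max_j\pi_s(j)\lesssim\gamma+(t-s)^{-1/2}\;.
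\end{equation}
Let $r=(t-s)\wedge\gamma^{-2}$ and write $Z=Z(s,\cdot)$. The function $\log Z$ is $\gamma$-Lipschitz. By \eqref{Eq:Kernel} and Jensen's inequality respectively, for all $i,j$,
\begin{align*}
P_r(i-j)Z(j)&\le P_r(i-j)e^{\gamma|i-j|}Z(i)\lesssim r^{-1/2}Z(i)\;,\\
P_rZ(i)&\ge e^{-\lambda r}\,\E\big[e^{-\gamma|\zeta_r|}\big]Z(i)\ge e^{-\lambda r-\gamma\sqrt r}Z(i)\ge e^{-2}Z(i)\;.
\end{align*}
So $P_r(i-j)Z(j)\lesssim r^{-1/2}P_rZ(i)$. Multiplying by $P_{t-s-r}(k-i)$ and summing over $i$ gives
\[
P_{t-s}(k-j)Z(j)\lesssim r^{-1/2}P_{t-s}Z(k)\le r^{-1/2}M_s\;,
\]
which is \eqref{Eq:Spread}.

Let $\epsilon_s=M_s/M_{s-}-1$, which is $O(\gamma)$ by \eqref{Eq:Jump}. Each site flips at rate at most $1$, so
\[
\E\sum_{s\le t}\epsilon_s^2\lesssim\gamma^2\,\E\int_0^t\sum_j\pi_s(j)^2\,ds\lesssim\gamma^3t+\gamma^2\sqrt t\lesssim1+\gamma^3t\;.
\]
Since $M$ has finite variation,
\[
\log\frac{M_t}{M_0}=\int_0^t\frac{dM_s}{M_{s-}}+\sum_{s\le t}\big(\log(1+\epsilon_s)-\epsilon_s\big)\;.
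\]
The first term has second moment $\E\sum\epsilon_s^2$, and the second is at most $\sum\epsilon_s^2$ in absolute value. Thus $\E|\log(M_t/M_0)|\lesssim1+\gamma^3t$.

Finally, $S(t,k)\le k\wedge(n-k)$ implies $g(k)\le2Z(t,k)$. By \eqref{Eq:Ends} we get $Z(t,k)\le M_t\le3Z(t,k)$, and the proposition follows.
\end{proof}

\subsubsection{Identification of the limit}
Extend $m_0$ to $\R$ by $m_0(y)=y$ for $y\le0$ and $m_0(y)=1-y$ for $y\ge1$. Then $n^{-1}S(0,n\,\cdot)\to m_0$ uniformly on $\R$. Fix $\tau>0$ and $x\in[0,1]$, and take $t=n^{1+\alpha}\tau$ and $k=\lfloor nx\rfloor$. We have $\gamma n\to\infty$ and $\gamma^2t=2\sigma\tau\,\gamma n$. Proposition \ref{Prop:Log}, divided by $\gamma n$, gives
\[
m^N(\tau,x)=\frac{\lambda t}{\gamma n}-\frac1{\gamma n}\log\E\big[e^{-\gamma n\,m_0(x+\zeta_t/n)}\big]+o(1)\qquad\text{in }L^1\;.
\]
The first term tends to $\sigma\tau$. For every $\theta\in\R$,
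\[
\frac1{\gamma n}\log\E\big[e^{\theta\gamma\zeta_t}\big]=\frac{2ct(\cosh\theta\gamma-1)}{\gamma n}\longrightarrow\sigma\tau\theta^2\;.
\]
By the G\"artner--Ellis theorem \cite[Thm 2.3.6]{DZ}, $\zeta_t/n$ satisfies a large deviation principle with speed $\gamma n$ and rate $y^2/(4\sigma\tau)$. Varadhan's lemma \cite[Thm 4.3.1]{DZ} applies to the continuous function $-m_0(x+\cdot)$: its moment condition follows from the last display, because $m_0$ grows linearly. We conclude that
\begin{equation}\label{Eq:HopfLax}
m^N(\tau,x)\longrightarrow m(\tau,x):=\sigma\tau+\inf_{y\in\R}\Big\{m_0(y)+\frac{(x-y)^2}{4\sigma\tau}\Big\}\qquad\text{in }L^1\;.
\end{equation}
In particular $m$ vanishes at $x=0$ and $x=1$.

Formula \eqref{Eq:HopfLax} is the Hopf--Lax formula on $\R$. Classically \cite[Sects. 3.3, 3.4]{Eva}, \cite[Chaps. 6, 11]{Daf}, for Lipschitz $m_0$ it defines a Lipschitz function that starts from $m_0$ and satisfies $\partial_\tau m=\sigma(1-(\partial_xm)^2)$ almost everywhere. Moreover, $\omega=\partial_xm$ is the Kruzhkov entropy solution of $\partial_\tau\omega+\partial_x(\sigma\omega^2)=0$, and it attains the datum $m_0'$ in $L^1_{\rm loc}$. Restricting to $(0,1)$, we get (E1) and (E2).

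It remains to check (E3). For $\tau>0$, the function $x\mapsto m(\tau,x)-x^2/(4\sigma\tau)$ is concave, so $\eta(\tau,\cdot)$ has one-sided limits everywhere. Also $0\le\eta\le1$, and for almost every $x$
\[
4\sigma\int_0^\tau\eta(1-\eta)(\tau',x)\,d\tau'=m(\tau,x)-m_0(x)\;.
\]
The right side vanishes as $x\downarrow0$ and as $x\uparrow1$. Dominated convergence gives (E3), and Theorem \ref{Th:Hydro} is proved.

\section{KPZ fluctuations}\label{Sec:KPZ}

In this section $\ell=n^{2\alpha}$, so that $\gamma^2\ell=4\sigma^2$. We define $x_k$ and $\langle\cdot,\cdot\rangle_N$ with this value of $\ell$. Set $\xi^N(t,k)=e^{\lambda t}Z(t,k)$, so that $e^{-h^N(\tau,x)}=\xi^N(\ell^2\tau,N+\ell x)$. Fix $\tau_0<T$ and $A>0$. All microscopic times are at most $\tau_0\ell^2$, and \emph{the window} is the set of sites with $|k-N|\le A\ell$.

\subsection{Preliminary bounds}

We use a variant of the weight introduced in \cite{Lab17}. For $k\in\Z$, let
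\[
\beta(t,k)=e^{\lambda t-\gamma k}+e^{\lambda t-\gamma(n-k)}\;,\qquad b=1+\beta\;.
\]
We have $\lambda t\le2\sigma\tau_0n^{3\alpha-1}\cdot\gamma N$. By the definition of $T$, the factor $2\sigma\tau_0n^{3\alpha-1}$ stays below a constant smaller than $1$. Since $\ell=o(N)$, there is $\delta>0$ such that
\begin{equation}\label{Eq:Window}
\beta(t,k)\lesssim\exp(-\delta n^{1-\alpha})\qquad\text{in the window.}
\end{equation}

Since $\E e^{\pm\gamma\zeta_t}=e^{\lambda t}$, we have $\bar P_{t-s}\beta(s)=\beta(t)$ and $\bar P_{t-s}b(s)=b(t)$. Furthermore, \eqref{Eq:Kernel} gives $\bar P_{t-s}(k-j)b(s,j)\lesssim(t-s)^{-1/2}b(t,k)$. Therefore
\begin{equation}\label{Eq:Weighted}
\sum_j\bar P_{t-s}(k-j)^2b(s,j)^2\lesssim(t-s)^{-1/2}\,b(t,k)^2\;.
\end{equation}

Let $K^{t,k}=e^{\lambda t}M^{t,k}$, with $M^{t,k}$ the martingale of Section \ref{Sec:Martingale}, and let $K^{t,k}_*=\sup_{s\le t}K^{t,k}_s$. The extended flat profile satisfies $|Z(0,\cdot)-1|\le\gamma+\beta(0,\cdot)$ on $\Z$. So \eqref{Eq:Ends} gives, for $0\le k\le n$,
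\begin{equation}\label{Eq:KEnds}
|K_0^{t,k}-1|\le\gamma+\beta(t,k)\;,\qquad0\le K^{t,k}_t-\xi^N(t,k)\le\beta(t,k)\;.
\end{equation}
By \eqref{Eq:Jump}, a flip at $j$ at time $s$ changes $K^{t,k}$ by $(e^{\pm2\gamma}-1)\bar P_{t-s}(k-j)\xi^N(s-,j)$, and this jump is $O(\gamma K_*^{t,k})$.

\begin{lemma}\label{Lem:Moments}
Uniformly over $t\le\tau_0\ell^2$ and $0\le k\le n$, we have $\|\xi^N(t,k)\|_p\le\|K_*^{t,k}\|_p\lesssim b(t,k)$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{Eq:KEnds}. Write $K=K^{t,k}$. By \eqref{Eq:BDG} and \eqref{Eq:KEnds},
\[
\|K_*\|_p\lesssim b(t,k)+\|\langle K\rangle_t\|_{p/2}^{1/2}+\gamma\|K_*\|_p\;.
\]
The last term is finite, and is absorbed by the left side for large $N$. Next,
\[
\langle K\rangle_t\lesssim\gamma^2\int_0^t\sum_{0<j<n}\bar P_{t-s}(k-j)^2\xi^N(s,j)^2\,ds\;.
\]
Let $f(t)=\max_{0\le k\le n}\|\xi^N(t,k)\|_p^2/b(t,k)^2$. Minkowski's inequality and \eqref{Eq:Weighted} give
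\[
f(t)\le\max_k\frac{\|K^{t,k}_*\|_p^2}{b(t,k)^2}\lesssim1+\frac1\ell\int_0^t\frac{f(s)}{\sqrt{t-s}}\,ds\;.
\]
Iterating once yields $f(t)\lesssim1+\ell^{-2}\int_0^tf(s)\,ds$. By Gr\"onwall's lemma, $f\lesssim1$ on $[0,\tau_0\ell^2]$. Inserting this in the last display proves the lemma.
\end{proof}

\subsection{Tightness}

\begin{lemma}\label{Lem:Increments}
For $t\le t'$ and $k,k'$ in the window,
\[
\|\xi^N(t',k')-\xi^N(t,k)\|_p\lesssim\gamma\big(1+|t'-t|^{1/4}+|k'-k|^{1/2}\big)\;.
\]
\end{lemma}

\begin{proof}
Keep $K^{t,k}$ constant after time $t$, and set $D=K^{t',k'}-K^{t,k}$. By \eqref{Eq:Window} and \eqref{Eq:KEnds}, the increment to be bounded equals $D_{t'}-D_0+O(\gamma)$. By Lemma \ref{Lem:Moments}, the largest jump of $D$ is $O(\gamma)$ in $L^p$.

Let $d_s(j)=\bar P_{t'-s}(k'-j)-\bar P_{t-s}(k-j)$, with $\bar P_s=0$ for $s<0$. Lemma \ref{Lem:Moments} gives
\[
\|\langle D\rangle_{t'}\|_{p/2}\lesssim\gamma^2\int_0^{t'}\sum_jd_s(j)^2\big(1+\beta(s,j)^2\big)\,ds\;.
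\]
We have $\sum_j|d_s(j)|\beta(s,j)\le\beta(t,k)+\beta(t',k')$. So by \eqref{Eq:Window}, the terms containing $\beta$ contribute $O(1)$ to the integral. The other terms are bounded by \eqref{Eq:Plancherel}. We conclude with \eqref{Eq:BDG}.
\end{proof}

As $\gamma$ is of order $\ell^{-1/2}$, Lemmas \ref{Lem:Moments} and \ref{Lem:Increments} give condition (i) of Lemma \ref{Lem:Tight} for $\xi^N$. On a cell $[i,i+1]\times[k,k+1]$, the function $\log\xi^N$ differs from $\log\xi^N(i,k)$ by at most $2\gamma(1+\Pi)$, where $\Pi$ counts the flips at $k$ and $k+1$ during $[i,i+1]$. Since $\Pi$ is dominated by a Poisson variable of mean $2$, condition (ii) follows from Lemma \ref{Lem:Moments} and H\"older's inequality.

Thus $e^{-h^N}$ is tight and its limit points are continuous. The constant in Lemma \ref{Lem:Moments} does not depend on $A$. So, by \eqref{Eq:Window} and Fatou's lemma, the second moments of any limit point are bounded on $[0,\tau_0]\times\R$.

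\subsection{The key lemma}

Formula \eqref{Eq:Gartner} expresses the bracket through the corners $\chi_k$, whose law out of equilibrium we do not know. The following identity eliminates them.

\begin{lemma}\label{Lem:Key}
At every site $0<k<n$,
\[
\Gamma=\gamma^2(1+O(\gamma))\,Z^2+(\cL+2\lambda-c\Delta)(Z^2)\;.
\]
\end{lemma}

\begin{proof}
By \eqref{Eq:Gartner}, $\Gamma=\cL(Z^2)+2\lambda Z^2-2cZ\Delta Z$. Moreover
\[
2Z(k)\Delta Z(k)=\Delta(Z^2)(k)-\big(Z(k+1)-Z(k)\big)^2-\big(Z(k-1)-Z(k)\big)^2\;.
\]
Since the steps are $\pm1$, each of the last two squares equals $\gamma^2(1+O(\gamma))Z(k)^2$, whatever the configuration. Finally $2c=1+O(\gamma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:KPZ}]
Let $\varphi\in\cC_c^\infty((-A,A))$. By \eqref{Eq:Gartner},
\[
\cM^N_t=\langle\xi^N(t),\varphi\rangle_N-\langle\xi^N(0),\varphi\rangle_N-c\int_0^t\langle\xi^N(s),\Delta\varphi\rangle_N\,ds
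\]
is a martingale with bracket $\ell^{-1}\int_0^te^{2\lambda s}\langle\Gamma(s),\varphi^2\rangle_N\,ds$. Let $Q_t=\langle\xi^N(t)^2,\varphi^2\rangle_N$, and let $\tilde Q$ be its Dynkin martingale:
\[
\tilde Q_t=Q_t-Q_0-\int_0^te^{2\lambda s}\big\langle(\cL+2\lambda)(Z^2)(s),\varphi^2\big\rangle_N\,ds\;.
\]
Lemma \ref{Lem:Key} and a summation by parts give
\[
\langle\cM^N\rangle_t=(1+O(\gamma))\frac{4\sigma^2}{\ell^2}\int_0^tQ_s\,ds+\frac1\ell\Big[Q_t-Q_0-\tilde Q_t-c\int_0^t\big\langle\xi^N(s)^2,\Delta(\varphi^2)\big\rangle_N\,ds\Big]\;.
\]

Each of the four terms in the square brackets is bounded in $L^2$, by Lemma \ref{Lem:Moments}. This is clear for $Q_t$ and $Q_0$. For the integral, use $\Delta(\varphi^2)=O(\ell^{-2})$ and $t\lesssim\ell^2$. For $\tilde Q$, only $O(\ell)$ sites contribute, and a flip at $k$ changes $Q$ by $O(\gamma\ell^{-1}\xi^N(k)^2)$; hence $\E\tilde Q_t^2\lesssim t\,\ell\,\gamma^2\ell^{-2}\lesssim1$. Consequently
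\[
\Big\|\langle\cM^N\rangle_{\ell^2\tau}-4\sigma^2\int_0^\tau\big\langle\xi^N(\ell^2\tau')^2,\varphi^2\big\rangle_N\,d\tau'\Big\|_2\lesssim\gamma\;.
\]

Moreover $c\ell^2\Delta\varphi\to\frac12\varphi''$ uniformly, and $\xi^N(0,\cdot)=1+O(\gamma)$ on $[0,n]$. The variables $\cM^N_{\ell^2\tau}$ and $\langle\cM^N\rangle_{\ell^2\tau}$ are bounded in every $L^p$, so the martingale properties pass to the limit. Since $A$ is arbitrary, every limit point of $e^{-h^N}$ solves the martingale problem (M2) of the Appendix on $[0,\tau_0]$. As this holds for all $\tau_0<T$, the sequence $e^{-h^N}$ converges in law to $\xi$, uniformly on compact subsets of $[0,T)\times\R$. Since $\xi$ is continuous and positive, we may take logarithms.
\end{proof}

\section{Appendix}

\subsection{Martingale inequalities and martingale problems}

For a square-integrable c\`adl\`ag martingale $M$ and $p\ge2$, we use the Burkholder--Davis--Gundy inequality in the form \cite{LLP}
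\begin{equation}\label{Eq:BDG}
\Big\|\sup_{s\le t}|M_s-M_0|\Big\|_p\le C_p\Big(\|\langle M\rangle_t\|_{p/2}^{1/2}+\Big\|\sup_{s\le t}|M_s-M_{s-}|\Big\|_p\Big)\;.
\end{equation}

We also use the standard characterisations of the two limiting equations; see \cite{Wal} and \cite[Prop. 4.11]{BG}. Let $U$ be a continuous field on $[0,\tau_0]\times I$ with bounded second moments, and let $H$ be a differential operator. Suppose that, for every smooth $\varphi$ compactly supported in the interior of $I$,
\[
\cM_\tau(\varphi)=\langle U(\tau),\varphi\rangle-\langle U(0),\varphi\rangle-\int_0^\tau\langle U(\tau'),H\varphi\rangle\,d\tau'
\]
is a martingale in the filtration of $U$.
\begin{enumerate}
\item[(M1)] Assume that $H\varphi=\frac12\varphi''-(a\tanh(a\,\cdot)\varphi)'$, that $\langle\cM(\varphi)\rangle_\tau=\tau\int\varphi^2v$, and that $U$ vanishes at the ends of $I$ when $I$ is bounded. Then $U$ is the unique solution of \eqref{Eq:OU} started from $U(0)$, for a white noise independent of $U(0)$.
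\item[(M2)] Assume that $I=\R$, $U(0)=1$, $H\varphi=\frac12\varphi''$ and $\langle\cM(\varphi)\rangle_\tau=4\sigma^2\int_0^\tau\langle U(\tau')^2,\varphi^2\rangle\,d\tau'$. Then $U$ has the law of the solution of \eqref{Eq:SHE}.
\end{enumerate}

\subsection{Discrete heat kernel estimates}

\begin{lemma}
With the convention $\bar P_s=0$ for $s<0$, we have for $0<t$ and all $j$
\begin{equation}\label{Eq:Kernel}
\bar P_t(j)\lesssim t^{-1/2}\;,\qquad P_t(j)e^{\gamma|j|}\lesssim t^{-1/2}\;,
\end{equation}
and for $0\le t\le t'$ and all $k,k'$
\begin{equation}\label{Eq:Plancherel}
\int_{-\infty}^{t'}\sum_j\big(\bar P_{t'-s}(k'-j)-\bar P_{t-s}(k-j)\big)^2\,ds\lesssim\sqrt{t'-t}+|k'-k|\;.
\end{equation}
\end{lemma}

\begin{proof}
The function $\bar P_t(j)$ is the law of the difference of two independent Poisson variables of mean $ct$. Likewise, $P_t(j)e^{\pm\gamma j}$ is the law of such a difference with means $cte^{\pm\gamma}$ and $cte^{\mp\gamma}$. The atoms of these Poisson variables have mass $O(t^{-1/2})$, whence \eqref{Eq:Kernel}.

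The Fourier transform of $\bar P_t$ is $e^{-t\psi(\theta)}$, where $\psi(\theta)=2c(1-\cos\theta)$ is of order $\theta^2$ on $[-\pi,\pi]$. By Plancherel's identity, the left side of \eqref{Eq:Plancherel} equals
\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{1-e^{-(t'-t)\psi(\theta)}\cos(\theta(k'-k))}{\psi(\theta)}\,d\theta\lesssim\int_\R\frac{1\wedge\big(\theta^2(t'-t+|k'-k|^2)\big)}{\theta^2}\,d\theta\;.
\]
The last integral is $4(t'-t+|k'-k|^2)^{1/2}$.
\end{proof}

\subsection{A tightness criterion}

\begin{lemma}\label{Lem:Tight}
Let $\ell\to\infty$. Let $U^N(t,y)$ be random fields, c\`adl\`ag in $t$ and continuous in $y$, defined on the unit cells that cover $[0,\tau_0\ell^2]\times[N-A\ell,N+A\ell]$. Assume that for every $p$:
\begin{enumerate}
\item[(i)] at integer points, $\|U^N(t,k)\|_p\lesssim1$ and
\[
\|U^N(t',k')-U^N(t,k)\|_p\lesssim\ell^{-1/2}\big(|t'-t|^{1/4}+|k'-k|^{1/2}\big)\;;
\]
\item[(ii)] the oscillation of $U^N$ on each unit cell is $O(\ell^{-1/2})$ in $L^p$.
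\end{enumerate}
Then the uniform distance between $(\tau,x)\mapsto U^N(\ell^2\tau,N+\ell x)$ and some tight sequence in $\cC([0,\tau_0]\times[-A,A])$ tends to $0$ in probability.
\end{lemma}

\begin{proof}
The bilinear interpolation of the values at integer points satisfies (i) at all real points. After rescaling, it is tight by Kolmogorov's criterion. It differs from $U^N$ by at most the largest of $O(\ell^3)$ oscillations. By (ii), this maximum has $L^p$ norm $O(\ell^{3/p-1/2})$, which vanishes for $p>6$.
\end{proof}

\end{document}
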